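# A short uniform proof of the classification of Brion atoms in the classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg classified the Weyl group elements that index Brion's formula for the cohomology class of a symmetric subgroup orbit closure, in all eight classical types. We give one short proof for all eight. It assumes only standard facts about the weak order graph. It uses no earlier classification of atoms and no braid relations for involution words.

## 1. Introduction

Let $K$ be a symmetric subgroup of a complex classical group $G$ with Weyl group $W$. The $K$-orbits on $G/B$ are the vertices of the *weak order graph*. Each edge is labelled by a simple reflection, has degree 1 or 2, and lowers the codimension by one. The only sink is the dense orbit.

The set $\mathcal W(\gamma)$ of *Brion atoms* of an orbit $\gamma$ consists of the products $w=s_1\cdots s_r$ over all paths
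$$\gamma\xrightarrow{s_1}\cdots\xrightarrow{s_r}\gamma_{\rm dense}.$$
The number of edges of degree 2 in such a path is written $d_\gamma(w)$. Brion [B] showed that the orbit closure has class $\sum_{w\in\mathcal W(\gamma)}2^{d_\gamma(w)}[X_{w^{-1}}]$.

**Previous results.** Type A was treated by Can–Joyce–Wyser [CJW], Hamaker–Marberg–Pawlowski [HMP] and Burks–Pawlowski [BP]. Types B and C were treated by Hamaker–Marberg [HM]. Marberg [M, Theorems 1.2 and 1.3] settled type D and stated the classification uniformly.

His proof is the only one I know of. In types A, B and C it quotes the papers above. In type D it starts from the Hu–Zhang theorem on braid relations for involution words [HZ], analyses type DI with $p=q$, and reaches the other cases through four embeddings.

**What is new.** We prove both of Marberg's theorems in full, with his shapes, generators and orders, without any of those results. We follow a path backwards from the dense orbit and check that three conditions on a word are preserved. There are three new ingredients.

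1. A direct argument shows that every aligned shape occurs (Lemma 1).
2. The identity $\sigma(c)=\min(c,-c^*)$ lets one verification cover all types (Lemma 2).
3. One extra condition on signs, (G3), handles type DI for all $p$ and $q$.

**Borrowed ideas.** Conditions (G1) and (G2) condense the type AI conditions of [CJW]. Pairing the signs that are created together along a path, and reading that pairing from nested descents, are ideas of [HM, M]. The factorization and the inversion count used for move (M1) appear in [HMP, HM, M].

## 2. The theorem

### Clans

We write signed permutations of $[\pm n]$ as words $w_1\cdots w_n$, with $\bar a=-a$. Put $t_i=(i,i+1)(\bar i,\overline{i+1})$ for $i\ge1$, and $t_0=(\bar1,1)$, $t_{-1}=t_0t_1t_0$. The group $W$ is generated by $t_1,\dots,t_{n-1}$, together with $t_0$ in types B and C, or $t_{-1}$ in type D.

A *clan* $\gamma$ is a signed involution $\sigma=\sigma_\gamma$ with a sign $\gamma(i)=\pm1$ at each fixed point $i$. We require $\gamma(-i)=-\gamma(i)$ in types CI and DIII, and $\gamma(-i)=\gamma(i)$ otherwise. In type BI there is one more sign, $\gamma(0)$. We use the following notation.

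- $X$ is the set of positive fixed points of $\sigma$.
- $\nu(\sigma)$ is the number of 2-cycles of $\sigma$ inside $[n]$.
- $h(\gamma)=\nu(\sigma)+|\{i\in X:\gamma(i)=+1\}|$.
- $\gamma$ is *strict* if $\sigma(i)\ne-i$ for all $i$.

The orbits are indexed by the clans in the table, which also defines an integer $k$.

| Type | $G$ | $K$ | Clans | $k$ |
|---|---|---|---|---|
| AI | $GL_n$ | $O_n$ | $\sigma[n]=-[n]$ | $0$ |
| AII | $GL_n$ | $Sp_n$ | $\sigma[n]=-[n]$, strict | $0$ |
| AIII | $GL_n$ | $GL_p\times GL_q$ | $\sigma[n]=[n]$, signs on $X$ sum to $p-q$ | $\lvert p-q\rvert$ |
| BI | $SO_{2n+1}$ | $S(O_p\times O_q)$ | signs sum to $p-q$ | $(\lvert p-q\rvert-1)/2$ |
| CI | $Sp_{2n}$ | $GL_n$ | all | $0$ |
| CII | $Sp_{2n}$ | $Sp_p\times Sp_q$ | strict, signs sum to $p-q$ | $\lvert p-q\rvert/2$ |
| DI | $SO_{2n}$ | $S(O_p\times O_q)$ | signs sum to $p-q$ | $\lvert p-q\rvert/2$ |
| DIII | $SO_{2n}$ | $GL_n$ | strict, $h(\gamma)$ even | $n \bmod 2$ |

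In type AIII we have added the mirror image to the usual clan on $[n]$.

The twisted involution $z$ attached to $\gamma$ in [M] is $w_0\sigma$, $-\sigma$ or $-t_0\sigma$, according to the pair $(G,K)$. We may therefore index by $\sigma$ in place of $z$. The set of *extended atoms* is $\mathcal V(\sigma)=\bigcup_{\sigma_\gamma=\sigma}\mathcal W(\gamma)$.

### Shapes

A *preshape* for $\sigma$ is a set $M$ of disjoint pairs in $X$, called *chords*, such that:

- no two chords cross, and no unmatched point of $X$ lies between the ends of a chord;
- the number of unmatched points is at least $k$ in types BI, CI and DIII, and exactly $k$ otherwise.

The $k$ largest unmatched points are *free*. The others, $c_1<\dots<c_j$, are *central*. In type DIII the number $j$ is even, since strictness gives $|X|\equiv n \pmod 2$.

Every preshape is a *shape*, except that in type DIII with $n$ even we also require $|M|+\nu(\sigma)$ to be even.

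A preshape is *$\gamma$-aligned* if the ends of each chord have opposite signs and, in addition:

- in type BI, the signs $\gamma(0),\gamma(c_1),\dots,\gamma(c_j)$ alternate;
- in type DIII, $\gamma(c_1)=\gamma(c_2)$, $\gamma(c_3)=\gamma(c_4)$, and so on.

### The shape of a word

The *reading word* $\hat w$ of $w\in W$ is defined as follows.

- In types AI, BI, CI and DI, $\hat w=w$.
- In types AII, CII and DIII, $\hat w=w_1\cdots w_k\,(w_{k+2}w_{k+1})(w_{k+4}w_{k+3})\cdots$.
- In type AIII, write $w=b_1\cdots b_m\,f_1\cdots f_k\,a_m\cdots a_1$. Then $\hat w=f_1\cdots f_k\,(a_m\bar b_m)\cdots(a_1\bar b_1)$.

The bracketed pairs are *dominoes*, and AII, AIII, CII, DIII are the *domino types*. The first $k$ letters of $\hat w$ form its *head* and the others its *tail*. Note that $\widehat{sw}=s\hat w$.

In domino types let $D(w)$ be the set of dominoes. In the other types, repeatedly delete from the tail the leftmost pair of adjacent letters $b>a$, and let $D(w)$ be the set of deleted pairs $(b,a)$. Put
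$$\operatorname{sh}(w)=\bigl\{\{b,-a\}:(b,a)\in D(w),\ 0<b<-a\bigr\}.$$
In type DI, replace each $(b,a)\in D(w)$ by $(|b|,a)$ before applying this formula. Let $\mathcal V(\sigma,M)=\{w\in\mathcal V(\sigma):\operatorname{sh}(w)=M\}$.

### Generators and moves

The *blocks of $(\sigma,M)$* are the following sets:

- $\{a,b\}$ whenever $\sigma(a)=-b$ and $a+b>0$, where $a=b$ is allowed;
- $\{a,-b\}$ for each chord $\{a<b\}$;
- $\{-c_1\},\dots,\{-c_j\}$ in types BI and CI, and $\{-c_1,-c_2\},\{-c_3,-c_4\},\dots$ in type DIII.

The absolute values of their elements, together with the free points, list $[n]$ exactly once.

For a shape $M$, the *generator* $g(\sigma,M)\in W$ has the following reading word. First come the free points, in increasing order. Then come the blocks, each written in decreasing order, sorted by increasing maximum (by increasing minimum in type AIII). In type D the first letter is negated if this is needed to land in $W$. In type DIII with $n$ even this is never needed, by the parity condition on shapes.

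The relation $\precsim$ on $W$ is the reflexive and transitive closure of the following *moves* $w\to w'$, where $A<B<C<D$.

- **(M1)** Types AI, BI, CI, DI: $BCA\to CAB$ in consecutive positions greater than $k$.
- **(M2)** Types AII, CII, DIII: $BCAD\to ADBC$ in positions $i,\dots,i+3$, with $i-k$ positive and odd.
- **(M3)** Type AIII: if $b_i<b_{i+1}$ and $a_i<a_{i+1}$, exchange $b_i$ with $b_{i+1}$ and $a_i$ with $a_{i+1}$.
- **(M4)** Type DI with $k=0$: $\bar BCA\to\bar CAB$ in the first three positions.
- **(M5)** Type DI with $k>0$: if $0<w_{k+1}<|w_1|$, negate $w_1$ and $w_{k+1}$.

**Theorem** (Marberg). *Let $\gamma$ be a clan and $\sigma=\sigma_\gamma$.*

1. *The map $\operatorname{sh}$ sends $\mathcal V(\sigma)$ onto the set of shapes for $\sigma$. The set $\mathcal W(\gamma)$ is the disjoint union of the sets $\mathcal V(\sigma,M)$ over the $\gamma$-aligned shapes $M$.*
2. *For each shape $M$ we have $\mathcal V(\sigma,M)=\{w\in W:g(\sigma,M)\precsim w\}$, and this set is a graded poset under $\precsim$.*
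3. *For $w\in\mathcal W(\gamma)$, the length $\ell(w)$ depends only on $\sigma$, and $d_\gamma(w)$ depends only on $\sigma$ and $\operatorname{sh}(w)$.*

**Notation in [M].** Marberg records a shape as a larger matching. In type AIII he adds the free points as singletons. In types B, C and D he adds the negatives of the chords and the following sets, where $f$ runs over the free points:

- CII and DI: $\pm\{f\}$;
- BI: $\pm\{f\}$, the singleton $\{-c_j\}$ and the pairs $\{-c_{i-1},c_i\}$, with $c_0=0$;
- CI: the pairs $\{-c_i,c_i\}$;
- DIII: $\{-f,f\}$ and the pairs $\pm\{c_{2i-1},-c_{2i}\}$.

This is a bijection from our shapes to his. His alignment condition, that no pair has equal signs, becomes ours, and his congruence modulo 4 becomes our parity condition. His shape operator lists the chords as ours does. It also reads the free points from the head, and the central points from the undeleted negative letters (BI, CI) or the all-negative dominoes (DIII). Lemmas 2 and 3 show that these readings are correct. So the Theorem is exactly [M, Theorems 1.2 and 1.3].

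## 3. The weak order graph

We use two standard facts, which are also the starting point of [M].

**Fact A** ([RS], [B]). *The labels of a path form a reduced word. Every reduced word of an element of $\mathcal W(\gamma)$ labels a path from $\gamma$ to $\gamma_{\rm dense}$.*

Signed permutations act on $\mathbb R^n$, with $e_{-i}=-e_i$. Up to scaling, the simple roots are $\alpha_i=e_{i+1}-e_i$, $\alpha_0=e_1$ and $\alpha_{-1}=e_1+e_2$. For $i\geq1$, the root $\sigma\alpha_i$ is negative exactly when $\sigma(i)>\sigma(i+1)$.

Let $s\delta$ denote the clan $\delta$ with its points relabelled by $s$. We call $\delta\mapsto t_0\delta$ a *flip*.

**Fact B** ([MO], [Wy, §§2–5]). *Let $\delta$ be a clan with involution $\sigma$, and let $s$ be a simple reflection with root $\alpha$. Edges $\gamma\xrightarrow{s}\delta$ exist exactly when $\sigma\alpha$ is negative. If moreover $\sigma\alpha\ne-\alpha$, then $\gamma=s\delta$, and we call this a **swap**. If $\sigma\alpha=-\alpha$ and $s\neq t_{-1}$, then $\sigma_\gamma=s\sigma$ and there are three cases, in which signs not mentioned are unchanged.*

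- ***Merge:** $s=t_i$ with $i\ge1$, $\sigma(i)=-i$ and $\sigma(i+1)=-i-1$.*
- ***Cut:** $s=t_i$ with $i\ge1$ and $\sigma(i)=i+1$. The new fixed points $i,i+1$ get opposite signs, in either order.*
- ***Central cut:** $s=t_0$ and $\sigma(1)=-1$. In type CI the sign $\gamma(1)$ is arbitrary. In type BI, $\gamma(1)=\delta(0)=-\gamma(0)$.*

*For $s=t_{-1}$ one always obtains $\gamma$ from $\delta$ by a flip, a $t_1$-step as above, and another flip. The edges of degree 2 are those involving a merge, and the central cuts in type BI.*

In type DIII a flip changes the parity of $h$, so we allow odd $h$ between the two flips. Undoing a swap, a cut or a central cut preserves the conditions in the table. In particular, if $\sigma_\gamma\alpha$ is a positive root other than $\alpha$, then $\gamma\to s\gamma$ is a swap edge.

The dense clan has $|X|=k$. Its set $X$ is the head of $\hat 1$, the reading word of the identity. The blocks of $(\sigma_{\rm dense},\varnothing)$ are the dominoes of $\hat1$ in domino types, and the single letters of its tail otherwise.

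## 4. Which shapes occur

Read a path backwards from the dense clan. It is a sequence of *operations*: $t_i$-swaps with $i\ge1$, merges, cuts, central cuts and flips. Outside type D the only flips are the $t_0$-swaps, which have $\sigma(1)\neq\pm1$.

Start with $M=\varnothing$ and update it as follows.

- A $t_i$-swap relabels $M$ by $t_i$. This preserves the order on $X$, since $i$ and $i+1$ are not both fixed.
- A merge leaves $M$ unchanged.
- A cut adds the chord $\{i,i+1\}$.
- A central cut adds $1$ as a new central point.
- A flip leaves $M$ unchanged, with two exceptions in type DIII. If there is a chord $\{1,b\}$, it is erased, so that $1$ and $b$ become the first two central points. If instead $1=c_1$ is central, the chord $\{c_1,c_2\}$ is drawn.

Each rule sends preshapes to preshapes, and the rules for swaps and flips are bijections. In every case $M$ is aligned before the operation if and only if it is aligned afterwards. For the two exceptions this holds because the flip reverses the sign at $1$. We say that the path *produces* the final $M$.

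**Lemma 1.** *(a) The preshapes produced by the paths from $\gamma$ to $\gamma_{\rm dense}$ are exactly the $\gamma$-aligned ones.*

*(b) A preshape for $\sigma$ is aligned with some clan having involution $\sigma$ if and only if it is a shape.*

*Proof.* (a) We have just seen that produced preshapes are aligned. Conversely, let $M$ be $\gamma$-aligned. If $|X|=k$, then $M$ is the only preshape and any path produces it. Otherwise, by induction on codimension, it suffices to find an edge $\gamma\to\delta$ whose update rule yields $M$ from some preshape for $\sigma_\delta$. Any swap edge will do, so assume that none leaves $\gamma$.

We claim that $X$ is an interval, which begins at $1$ outside type A. Let $b\in X$ with $b>1$ and $b-1\notin X$. Suppose that $\sigma(i)<b$ for some $1\le i<b$, and take the largest such $i$. Then $\sigma(i)<b\le\sigma(i+1)$, so $\sigma\alpha_i$ is positive. It could equal $\alpha_i$ only if $i$ and $i+1$ were both fixed. That would force $i=b-1$, which is not in $X$. So there is a swap edge, a contradiction.

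Hence $\sigma(i)>b$ for all $1\le i<b$, and in particular $b=\min X$. Outside type A it also follows that $\sigma$ sends $\alpha_0$ (or $\alpha_{-1}$) to a different positive root, which again gives a swap edge. This proves the claim.

If $M$ has a chord, then an innermost chord has the form $\{i,i+1\}$. Its signs are opposite, so we undo a cut. If $M$ has no chord, then $c_1=1$. In types BI and CI we undo a central cut, as alignment permits. In type DIII we also have $c_2=2$. A flip turns $\{1,2\}$ into a chord, and undoing that cut and flipping back gives a $t_{-1}$-edge.

(b) Give the ends of each chord opposite signs, and give the central points signs as alignment requires. Where $p$ and $q$ occur, give the free points the sign of $p-q$. In type BI give $c_j$ that sign too, where $c_0=0$. The signs then have the required sum.

In type DIII, alignment implies that $h(\gamma)$ is congruent modulo 2 to $\nu(\sigma)+|M|$ plus the number of free points with sign $+1$. For odd $n$, the sign of the free point can be chosen to make this even. For even $n$, it is even exactly when $M$ is a shape. ∎

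## 5. Good words

Consider a word, divided into a head and a tail, whose letters are nonzero and have distinct absolute values. A *marking* partitions the positions of the tail into *blocks* of size one or two. The first letter of a block is its *leader*, and the second, if any, is its *follower*.

In type DI, and only there, a negative leader is called *reversed*. To *normalize* the word is to make the reversed leaders positive. We identify each block with its set of normalized letters.

For blocks $P\neq Q$, write $P<Q$ if $\min P<\min Q$ and $\max P<\max Q$. Say that $Q$ *straddles* $P$ if $\min Q<\min P$ and $\max P<\max Q$.

A marked word is *good* if every normalized leader is the maximum of its block and the following hold.

- **(G1)** If $P<Q$, then $P$ lies entirely to the left of $Q$.
- **(G2)** If a letter of $Q$ stands between the two letters of $P$, then $Q$ straddles $P$.
- **(G3)** A reversed leader is smaller in absolute value than every letter to its left, including those in the head.

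Normalizing, or deleting a block, preserves goodness. We need one consequence of the conditions.

- **(G4)** If a block $Q$ has a letter to the left of a reversed leader $-b$, then $Q$ lies entirely to its left and has a follower smaller than $-b$.

To see this, let $P$ be the block led by $-b$. By (G3), $\max Q>b$, so $P$ does not straddle $Q$. By (G2), $Q$ lies entirely to the left of $-b$. By (G1), $\min Q<\min P\le b$. So $\min Q$ is a follower, and (G3) gives $\min Q<-b$.

Say that $w$ *fits* $(\sigma,M)$ if both of the following hold.

- The head of $\hat w$ lists the free points in increasing order, up to the sign of its first letter in type D.
- The word $\hat w$ has a good marking whose blocks are the blocks of $(\sigma,M)$. In domino types these must be the dominoes.

This marking is unique, since it is determined by absolute values.

**Lemma 2.** *If a path from $\gamma$ to $\gamma_{\rm dense}$ has product $w$ and produces $M$, then $w$ fits $(\sigma_\gamma,M)$.*

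*Proof.* This holds for the empty path, because the blocks of $\hat1$ increase from left to right. Each operation multiplies $\hat w$ on the left by some $t_i$ with $i\ge0$. We check that it preserves the property. Below, $\sigma$ is the involution before the operation.

For a normalized tail letter $c$, let $c^*$ be the other letter of its block, with $c^*=c$ for a singleton. By the definition of the blocks, $\sigma(c)=-c^*$ if $c+c^*>0$, and $\sigma(c)=c$ otherwise. That is,
$$\sigma(c)=\min(c,-c^*).\tag{1}$$

*Step 1: the head and the blocks.* We keep the marking of positions, except in a merge.

- In a $t_i$-swap no block has absolute values $\{i,i+1\}$, since that would give $\sigma\alpha_i=\pm\alpha_i$. So $t_i$ preserves the order of the letters in each block and the sign of their sum. It therefore carries the old blocks to the new ones. The head stays increasing.
- In a merge the singletons $\{i\},\{i+1\}$ occur in this order by (G1), and the second is not reversed by (G3). Afterwards they read $\pm(i+1),\dots,i$. We mark them as one block $\{i+1,i\}$.
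- A cut turns $\{i+1,-i\}$ into $\{i,-i-1\}$, the block of the new chord.
- A central cut turns $\{1\}$ into $\{-1\}$, the block of the new central point.
- A flip with $\sigma(1)\ne\pm1$ turns a block $\{b,\pm1\}$ with $b>1$ into $\{b,\mp1\}$, as required.
- Any other flip is in type D. If $1$ is free, it negates the first letter of the head. Otherwise, in type DIII, it exchanges $\{1,-b\}$ and $\{-1,-b\}$, which matches the rule for $M$. In type DI it negates the leader of $\{1\}$ or $\{1,-b\}$, and leaves $\sigma$, $M$ and the normalized word unchanged.

In each case the normalized leaders remain the maxima of their blocks.

*Step 2: (G1) and (G2).* These depend only on the marking and the relative order of the normalized tail letters. That order changes only when a $t_i$-swap or a merge exchanges two such letters $c$ and $d=c+1$, whose absolute values are $i$ and $i+1$ in some order. Let $P\ni c$ and $Q\ni d$ be their blocks, which are distinct by Step 1.

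Since $\sigma\alpha_i$ is negative, $\sigma(c)>\sigma(d)$. By (1) this gives $c^*<d^*$. Hence $P<Q$, and $P$ lies entirely to the left of $Q$.

In a swap, $P$ and $Q$ are not both singletons, since then $\sigma\alpha_i=\pm\alpha_i$. So $\min P<c$ or $\max Q>d$. This extreme letter of $P\cup Q$ is unchanged, so $Q<P$ is still false afterwards. Thus (G1) and (G2) hold for $P$ and $Q$. All other pairs of blocks compare as before.

In a merge, any third block $R$ compares with $\{i\}$, $\{i+1\}$ and $\{i,i+1\}$ in the same way. This gives (G1). If $R$ has a letter between the two singletons, then by (G1) it is neither smaller nor larger than they are, so it straddles $\{i,i+1\}$. Neither singleton stands between the letters of $R$, because a singleton straddles nothing. This gives (G2).

*Step 3: (G3).* A flip preserves absolute values, and the only reversed leader it can create is $-1$. So (G3) can fail only after a $t_i$-step with $i\ge1$, and only if beforehand $-i$ was a reversed leader with $\pm(i+1)$ to its left. There are three possibilities for that letter.

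- It is in the head. Then $\sigma(i+1)=i+1$.
- It is a leader. Its follower is then less than $-i-1$ by (G4), so $\sigma(i+1)=i+1$ by (1).
- It is a follower. It then equals $-i-1$ by (G4), so $\sigma(i+1)\ge i+1$ by (1).

But $\sigma(i)\le i$ by (1). So $\sigma\alpha_i$ is positive, and there is no such step. ∎

**Lemma 3.** *In a good word, two adjacent tail letters $x>y$ always form a block. The formula for $\operatorname{sh}$ lists exactly the pairs $\{b,-a\}$ for which $\{b,a\}$ is a block with $0<b<-a$. In particular, if $w$ fits $(\sigma,M)$, then $\operatorname{sh}(w)=M$.*

*Proof.* By (G4), $y$ is not a reversed leader. So $x>y$ still holds after normalizing, and we may assume that the word is normalized. Suppose that $x\in P$ and $y\in Q\ne P$.

If $x$ is not last in $P$, then $Q$ straddles $P$. If $y$ is not first in $Q$, then $P$ straddles $Q$. These cannot both happen. If only the first happens, then $x=\max P<\max Q=y$. If only the second happens, then $x=\min P<\min Q=y$. If neither happens, then $\min P=x>y=\max Q$, contradicting (G1). This proves the first claim.

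The second claim is immediate in domino types. In the other types, the procedure defining $D(w)$ deletes one block at a time, and stops when the tail is increasing. So it deletes exactly those two-letter blocks whose actual letters decrease. Outside type DI these are all the two-letter blocks. In type DI they include every block $(\pm b,a)$ with $0<b<-a$.

Finally, the blocks of $(\sigma,M)$ with $0<b<-a$ are exactly those that come from chords. ∎

## 6. The moves

**Lemma 4.** *If $M$ is a shape and $w\in W$ fits $(\sigma,M)$, then $g(\sigma,M)\precsim w$.*

*Proof.* First take a domino type. Move (M2) exchanges two adjacent dominoes when the second straddles the first. Move (M3) does so when the first straddles the second. If two adjacent dominoes are out of the order prescribed for $g(\sigma,M)$, then (G1) shows that exchanging them undoes a move. The word stays good, and repeating this sorts the dominoes.

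Now take the other types. In type DI, regard words up to the sign of their first letter. Each class has exactly one member in $W$. A move (M1) between signed words gives a move (M1) or (M4) between these members. For $k>0$, negating a positive $w_{k+1}<|w_1|$ gives (M5).

Let $P$ be the block with the largest maximum $C$. Nothing straddles $P$, so its letters are adjacent. If its leader is reversed, then it is the first letter of the tail, by (G3). Make it positive. For $k=0$ this does not change the class, and for $k>0$ it undoes a move (M5), again by (G3).

By (G1), any other block with a letter to the right of $P$ has minimum greater than $\min P$. So if $P$ is a singleton, it is already last. If $P$ reads $CA$, then every letter $B$ to its right satisfies $A<B<C$; when $B$ is a reversed leader, use (G4). We can therefore carry $P$ to the end by undoing moves, replacing $CAB$ by $BCA$ each time.

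What now precedes $P$ is the good word obtained by deleting $P$. Sort it by induction. ∎

If $w$ fits $(\sigma,M)$, let $L$ be the sequence of normalized leaders of $\hat w$ and $F$ the sequence of its followers. Write $\operatorname{inv}$ for the number of inversions. Define $\operatorname{rk}(w)$ to be:

- $\operatorname{inv}L$ in types AII, CII and DIII;
- $-\operatorname{inv}L$ in type AIII;
- $\operatorname{inv}L-\operatorname{inv}F$ in the other types, plus the number of reversed leaders if $k>0$.

**Lemma 5.** *Let $w\to w'$ be a move. Then $w\in\mathcal W(\gamma)$ if and only if $w'\in\mathcal W(\gamma)$. In that case $\operatorname{sh}(w')=\operatorname{sh}(w)$ and $\operatorname{rk}(w')=\operatorname{rk}(w)+1$.*

*Proof.* Assume that one of $w,w'$ lies in $\mathcal W(\gamma)$. We have $\{w,w'\}=\{ux,ux'\}$, with $x,x'$ as in the table, where $i$ is the first position affected.

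| Move | $x$ | $x'$ | Where $\sigma_\delta$ differs from $\sigma_{\rm dense}$ |
|---|---|---|---|
| (M1) | $t_it_{i+1}$ | $t_{i+1}t_i$ | $i\leftrightarrow-i-2$ |
| (M2) | $t_it_{i+1}$ | $t_{i+2}t_{i+1}$ | $i\leftrightarrow-i-3,\ \ i+1\leftrightarrow-i-2$ |
| (M3) | $t_{n-i}$ | $t_i$ | $i\leftrightarrow n-i,\ \ i+1\leftrightarrow n+1-i$ |
| (M4) | $t_{-1}t_2$ | $t_2t_{-1}$ | $1\leftrightarrow3$ |
| (M5) | $t_1t_2\cdots t_k$ | $t_{-1}t_2\cdots t_k$ | $1\leftrightarrow-1$, and $k+1$ is fixed |

No generator occurring in $x$ or $x'$ is a right descent of $u$, so lengths add in $ux$ and $ux'$. Indeed, for (M1)–(M3), $u$ has each affected run of letters in increasing order. For (M4), $u=\bar ABC\cdots$. For (M5), $u=(\pm w_{k+1})\,|w_1|\,w_2\cdots w_k\cdots$, and $|w_1|<w_2<\dots<w_k$ by Lemma 2.

Read backwards from the dense clan, $x$ and $x'$ involve only swaps, merges and flips. These leave no choice of signs, and both words lead to the clan $\delta$ in the table. By Fact A, each of $ux$ and $ux'$ lies in $\mathcal W(\gamma)$ exactly when a reduced word of $u$ labels a path from $\gamma$ to $\delta$. This proves the first claim.

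Both words now have good markings, by Lemma 2. We compare shapes and ranks.

*(M2) and (M3).* These exchange two adjacent dominoes, and the claims are immediate.

*(M1).* By Lemma 3, $CA$ is a block of both words. Deleting it leaves the same word, with two good markings. Lemma 3, applied to that word, shows that $\operatorname{sh}(w)=\operatorname{sh}(w')$. So $w$ and $w'$ have the same blocks. Neither $BC$ nor $AB$ is a block, so by Lemma 3 the inequalities $A<B<C$ survive normalization. If $B$ is a leader, $\operatorname{inv}L$ rises by one. If $B$ is a follower, $\operatorname{inv}F$ falls by one. Nothing else in the rank changes.

*(M4).* When $k=0$, negating the first letter of a good word gives a good word with the same normalization. Do this to both words and apply the argument for (M1).

*(M5).* The marking of $w'$ is also a good marking of $w$, with the same normalization and one fewer reversed leader. Lemma 3 gives equal shapes, and the rank rises by one. ∎

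## 7. Proof of the Theorem

**Parts 1 and 2.** For a shape $M$, put $U(M)=\{w\in W:g(\sigma,M)\precsim w\}$.

By Lemmas 1–3, the values of $\operatorname{sh}$ on $\mathcal W(\gamma)$ are exactly the $\gamma$-aligned shapes. Let $M$ be one of them. Atoms of $\gamma$ with shape $M$ exist, and by Lemmas 2–4 they all lie in $U(M)$. Every element of $U(M)$ is connected to such an atom by moves, through $g(\sigma,M)$. Lemma 5 therefore gives
$$\{w\in\mathcal W(\gamma):\operatorname{sh}(w)=M\}=U(M).$$

The right side does not depend on the signs of $\gamma$. Take the union over all clans with involution $\sigma$. By Lemma 1(b), $\mathcal V(\sigma,M)=U(M)$ for every shape $M$, and part 1 follows. Every move within $U(M)$ raises $\operatorname{rk}$ by exactly one. So $\precsim$ is a partial order on $U(M)$, its covers are the moves, and $\operatorname{rk}$ grades it.

**Part 3.** Let $N(\sigma)$ be the number of positive roots that $\sigma$ makes negative, and put
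$$\phi(\sigma)=\tfrac12\bigl(\dim\ker(\sigma-1)-N(\sigma)\bigr).$$
Read an edge backwards. If it is a swap, $\sigma$ becomes $s\sigma s$, so $N$ drops by 2 and the dimension is unchanged. Otherwise $\sigma\alpha=-\alpha$ and $\sigma$ becomes $s\sigma$, so $N$ drops by 1 and the dimension rises by 1. Hence
$$\ell(w)=\phi(\sigma)-\phi(\sigma_{\rm dense}).$$

Each merge creates one two-letter block, and no other operation changes their number. In type BI each central cut creates one central point, and no other operation changes their number. Domino types have no singleton blocks, hence no merges, so there $d_\gamma(w)=0$. In the other types $d_\gamma(w)$ is the number of two-letter blocks of $(\sigma,\operatorname{sh}(w))$, plus the number of central points in type BI. ∎

The proof also gives a direct membership test in every type, extending the type AI test of [CJW].

**Corollary.** *An element $w\in W$ lies in $\mathcal W(\gamma)$ if and only if it fits $(\sigma_\gamma,M)$ for some $\gamma$-aligned shape $M$.*

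*Proof.* Necessity is Lemmas 1 and 2. Sufficiency is Lemma 4 together with the Theorem. ∎

**Example.** Take type DI with $p=q=5$, $\sigma(1)=-1$, $X=\{2,3,4,5\}$ and $M=\{\{2,3\},\{4,5\}\}$. The blocks are $\{1\}$, $\{2,\bar3\}$ and $\{4,\bar5\}$. The word $\bar4\bar5\bar2\bar31$ fits, with reversed leaders $\bar4$ and $\bar2$. Writing $\equiv$ for a change of the first sign, Lemma 4 sorts it as follows:
$$\bar4\bar5\bar2\bar31\equiv4\bar5\bar2\bar31\ \leftarrow\ \bar24\bar5\bar31\ \leftarrow\ \bar2\bar34\bar51\ \leftarrow\ \bar2\bar314\bar5\equiv2\bar314\bar5\ \leftarrow\ 12\bar34\bar5=g(\sigma,M).$$
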